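# Superradiant photon bunching in nanolasers: from dressed-state Markov chains to the exact photon statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Markov chain over the photon number and the Dicke states was recently found numerically to recover about 80% of the superradiant bunching of a nanolaser. The next model in the same hierarchy has negative rates. We construct a hierarchy of Markov chains that has nonnegative rates at every order and converges exponentially to the stationary photon statistics of the master equation. The lowest chain has as many states as the Dicke chain and recovers all of the bunching in the strong-coupling limit, at any pump rate. Three more states per Dicke ladder make it exact in the weak-pump limit as well, at any coupling. We prove an error bound that is uniform in the number of emitters whenever the total pump rate is bounded. Under the same condition, the exact statistics can be computed at a cost independent of the emitter number. At weak pumping we obtain $g^{(2)}(0)$ in closed form. The formula explains the observed 80% and shows that the even–odd effect persists for arbitrarily many emitters.

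## I. Introduction

Emitters that share a cavity mode form bright and dark collective states. Under weak incoherent pumping, the ensemble waits in dark states and releases photon pairs, which gives $g^{(2)}(0)\gg2$ and an even–odd dependence on the emitter number $N$ [2–4]. The motion along the dark edge of the Dicke triangle has been studied for the bad-cavity laser [5].

Exact treatments use permutation symmetry [6,7]. Stationary solutions have been obtained by continued fractions, demonstrated for 16 emitters [8], and by a direct solver for 34 emitters [1]. Symmetric quantum trajectories [9] reach $N=10^4$, with sampling noise and a state size that is in general linear in $N$ [10].

Bundgaard-Nielsen and Mørk [1] asked how much of the bunching a classical jump process can describe. Their Dicke Laser Markov Chain (LMC) recovers about 80% of it for the cavity they simulate. Their population–polarization model recovers nearly all of the rest, but it is not a Markov chain. The accuracy of both models was assessed numerically.

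Here we show that the full bunching can be reached with nonnegative rates. The coherence between the emitters and the light is stored in the states of the chain, and a measurement removes it only after a prescribed number of pump events.

The construction uses known ingredients: dressed-state rate equations [11,12], symmetric jump trajectories [9,10], and time-integrated jump maps and post-jump states [13,14]. The proofs use the drift and Poisson-equation methods for Markov chains [15] and a positive-commutator estimate in the spirit of Ref. [16]. The new elements are the hierarchy, its error bound uniform in $N$, and the closed forms. Table I gives an overview.

The paper is organized as follows. Section II splits the master equation into blocks, and Sec. III defines the chains. Section IV states the results, which are proved in Appendices A–D, and Sec. V concludes.

**Table I.** Models compared in this work. Here $\varepsilon=N\gamma_P/\gamma_c$, $\beta=\gamma_c^2/4g^2$, and $\theta=\min(\lambda,C\varepsilon)$ with $\lambda<1$.

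| Model | Markov chain | Relative error in $g^{(2)}(0)$ |
|---|---|---|
| Dicke LMC [1] | yes | between $1/9$ and $2/9$ as $\varepsilon,\beta\to0$ (Sec. IV C) |
| Population–polarization [1] | no | $\lesssim1\%$ in the simulations of Ref. [1] |
| Dressed chain, $r=0$ | yes | $\le C\beta$ |
| Dressed chain, $r=1$ | yes | $\le C\beta\varepsilon$ |
| Dressed chain, order $r$ | yes | $\le C\beta\theta^r$ |

## II. The laser master equation in the block representation

We consider $N\ge2$ resonant two-level emitters and use units in which the cavity loss rate is $\gamma_c=1$:

$$
\dot\rho=\mathcal L\rho=-i[H,\rho]+\mathcal D_a[\rho]+\gamma_P\sum_i\mathcal D_{\sigma_i^\dagger}[\rho],\qquad H=g(a^\dagger J_-+aJ_+). \tag{1}
$$

Here $\mathcal D_A[\rho]=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$. This is the coherent case of Ref. [1], where the Dicke LMC is least accurate. Dephasing and background decay are added in Sec. IV D. We write $n=a^\dagger a$, $S=N/2$, $\varepsilon=N\gamma_P$, and $\beta=1/4g^2$.

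### A. Blocks and dark states

We work in the permutation- and phase-invariant sector [1,10], with probabilities summed over the degenerate copies of each Dicke state $|j,m\rangle$. The density matrix is then block diagonal in $j$ and in

$$k=n+j+m,$$

the number of excitations above the bottom of the ladder. The block $(j,k)$ has the basis $|n\rangle$ with $\max(0,k-2j)\le n\le k$. In this basis $H$ is real and tridiagonal, with zero diagonal and

$$
c_n=\langle n+1|H|n\rangle=g\sqrt{(n+1)(k-n)(2j-k+n+1)}. \tag{2}
$$

Its eigenvalues are simple, and its real eigenvectors $|\alpha\rangle$ are the dressed states. A block with $k=0$ contains only the dark state $|0;j,-j\rangle$. We denote by $o$ the dark state with the smallest spin, $j_{\min}=0$ or $1/2$.

There are four kinds of jump. Cavity loss leads to $(j,k-1)$. The pump branches $-,0,+$ lead to $(j-1,k)$, $(j,k+1)$, and $(j+1,k+2)$. With $h=j+m$, their rates are [6,7]

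$$
\begin{aligned}
\Gamma_-&=\gamma_P\frac{(S+j+1)(2j-h)(2j-h-1)}{2j(2j+1)},\\
\Gamma_0&=\gamma_P\frac{(S+1)(2j-h)(h+1)}{2j(j+1)},\\
\Gamma_+&=\gamma_P\frac{(S-j)(h+1)(h+2)}{2(j+1)(2j+1)}.
\end{aligned}\tag{3}
$$

For $j=0$ we have $\Gamma_-=\Gamma_0=0$, and the three rates always add up to $\gamma_P(S-m)$. Each jump acts as $\mathcal J_\ell X=L_\ell XL_\ell^\dagger$ with a real matrix $L_\ell$. For the pump, its entries are the square roots of these rates.

### B. From one jump to the next

The total jump rate $\Lambda=n+\gamma_P(S-m)$ obeys $n\le\Lambda\le n+\varepsilon$. Suppose a block is entered in the state $\sigma$. The state integrated over time up to the next jump, $X=\mathcal R\sigma\ge0$, solves

$$
i[H,X]+\tfrac12\{\Lambda,X\}=\sigma . \tag{4}
$$

The mean waiting time is $\operatorname{Tr}X$. The next jump is $\ell$ with probability $\operatorname{Tr}\mathcal J_\ell X$, and these probabilities add up to $\operatorname{Tr}\Lambda X=1$.

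## III. Laser models by measurement in the dressed basis

Each state $x$ of a chain, which we call a node, carries a block and a density matrix $\sigma_x$ in that block. We define

$$\tau_x=\operatorname{Tr}\mathcal R\sigma_x,\qquad Y_{x\ell}=\mathcal J_\ell\mathcal R\sigma_x\ge0 .$$

### A. Order zero: the dressed chain

The nodes are the dressed states, $\sigma_\alpha=|\alpha\rangle\langle\alpha|$, including the dark states. They are as numerous as the states $(n,j,m)$ of the Dicke LMC. After each jump the system is measured in the dressed basis, which gives the rates

$$
a(x\to\alpha)=\langle\alpha|Y_{x\ell}|\alpha\rangle/\tau_x\ \ge0 . \tag{5}
$$

For $g\to\infty$ these become the usual secular rates.

### B. Higher orders: remembering the last pump events

At order $r$ we add memory nodes. A memory node is a dark state followed by a sequence of jumps that contains at most $r$ pump events and has not returned to $k=0$. Its density matrix is defined recursively by $\sigma_{x\ell}=Y_{x\ell}/\operatorname{Tr}Y_{x\ell}$. Sequences of probability zero are omitted.

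If $x$ is a dark or memory node and the extended sequence $x\ell$ is a memory node, the chain moves there at the rate

$$
a(x\to x\ell)=\operatorname{Tr}Y_{x\ell}/\tau_x\ \ge0 . \tag{6}
$$

Every other jump is followed by a measurement and has the rates (5). Order $r=1$ adds at most three nodes per ladder, namely the sequences "$0$", "$+$", and "$+$, loss".

From the stationary probabilities $p_x$ of the chain we form the density matrix

$$
\rho_r=\sum_xp_x\,\mathcal R\sigma_x/\tau_x . \tag{7}
$$

It defines the photon statistics at order $r$, and in particular $g_r^{(2)}(0)=\langle n(n-1)\rangle/\langle n\rangle^2$. Computing a rate requires Eq. (4) in a single block, and no knowledge of the steady state.

## IV. Results

Fix any $K>0$ and assume $0<\varepsilon\le K$ and $0<\beta\le K$. From now on, $C,c>0$ and $\lambda<1$ denote constants that depend only on $K$. They may change from line to line, but never depend on $N$ or $r$. The first condition bounds the mean photon number, which is of order $\varepsilon$. Every given set of parameters is covered by some $K$.

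### A. Accuracy of the chains

**Theorem 1.** *For all $N\ge2$ and $r\ge0$,*

$$
\left|\frac{g_r^{(2)}(0)}{g^{(2)}(0)}-1\right|\le C\beta\,\theta^r,\qquad\theta=\min(\lambda,C\varepsilon). \tag{8}
$$

*The same bound holds for the relative error of $\langle n\rangle$ and for the total variation distance between the photon-number distributions.*

Order zero is thus exact as $g\to\infty$, below and above threshold. Order one is also exact as $\gamma_P\to0$ at any coupling. At fixed parameters the hierarchy converges exponentially to the master equation.

### B. Weak pumping and scaling with emitter number

Let $d_j=N!\,(2j+1)/[(S-j)!\,(S+j+1)!]$ be the degeneracy of the ladder $j$. Let $\langle\cdot\rangle_\pi$ be the average over $j=j_{\min},\dots,S$ with weights

$$
\pi_j\propto d_j\,\frac{2^j}{(2j)!}. \tag{9}
$$

**Theorem 2.** *For all $N\ge2$ we have $|g^{(2)}(0)-G|\le C$, where*

$$
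G=\frac{\gamma_c}{\gamma_P}\,\frac{1}{(S+\langle j\rangle_\pi)^2}\left\langle\frac{(S-j)\,T_{j+1}}{(j+1)(2j+1)}\right\rangle_\pi,\qquad T_J=\frac{6J}{8J-1+3\beta}. \tag{10}
$$

Here $T_J$ is the time integral of $\langle n(n-1)\rangle$ during the emission of one pair from the ladder $J$. Since $G$ is of order $1/\varepsilon$, its relative error is $O(\varepsilon)$.

Table II compares Eq. (10) with the simulations of Ref. [1]. The differences are of order one, as expected from the remainder. The weights (9) also give $S-\langle j\rangle_\pi=4.198$ excited emitters for $N=10$, where Ref. [1] reports 4.20.

**Table II.** Bunching for $\gamma_c/\gamma_P=400$ and $\beta=0.04$. The middle column is an evaluation of the closed formulas.

| Case | Leading term | Reported in Ref. [1] |
|---|---|---|
| Master equation, $N=2$ | 74.9 | 76 |
| Master equation, $N=3$ | 20.1 | 22 |
| Master equation, $N=10$ | 18.6 | 20.04 |
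| Dicke LMC, $N=10$, Eq. (12) | 14.8 | 16.1 |

Because the remainder is uniform, we may let $N\to\infty$ at fixed $\varepsilon$. Then $d_j$ becomes proportional to $2j+1$, and

$$
\varepsilon G\to12\,\frac{\sum_j2^j/[(2j)!\,(8j+7+3\beta)]}{\sum_j(2j+1)\,2^j/(2j)!}. \tag{11}
$$

The sums run over integers for even $N$ and over half-odd integers for odd $N$. For $\beta\to0$ the two limits are $0.530$ and $0.371$. At a small fixed total pump, even ensembles therefore bunch about 43% more strongly than odd ones, however large they are. The fading of this effect in Ref. [1] occurs at fixed $\gamma_P$, where $\varepsilon$ grows with $N$.

### C. The missing 20%

Call a chain over $(n,j,m)$ *reciprocal* if it has the loss and pump events of Sec. II A and connects $n\leftrightarrow n+1$ within each block by equal forward and backward rates. We assume these rates stay bounded away from zero as $\gamma_P\to0$. The Dicke LMC is reciprocal, with rates $4c_n^2/(1+\gamma_P)$.

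At fixed $N$, the leading weak-pump term of such a chain is Eq. (10) with $T_J$ replaced by

$$
T_J^{\rm rec}=\frac{2}{3+2/W_J}<\frac23,\qquad\text{in particular}\quad T_J^{\rm LMC}=\frac{4J}{6J+\beta}. \tag{12}
$$

Here $W_J$ is the rate between $n=1$ and $n=2$ in the block $(J,2)$ (Appendix D). The fraction of the bunching recovered by the Dicke LMC is therefore a weighted mean, over $J\ge1$, of

$$
\frac{T_J^{\rm LMC}}{T_J}=\frac{2\,(8J-1+3\beta)}{3\,(6J+\beta)}. \tag{13}
$$

For $\beta\to0$ this lies between $7/9$ and $8/9$, and no reciprocal chain does better. For the ten emitters of Table II the mean is $0.797$, which accounts for the observed 80%. For $\beta\to\infty$ the ratio tends to 2, so the Dicke LMC overestimates the bunching twofold in a bad cavity. This answers, at weak pumping, the question in Ref. [1] about other coupling regimes.

The cause of the deficit is simple. When $T_J>2/3$, the cavity spends more time with two photons than with one during a burst. The net flow still runs from one photon to two, and equal rates cannot sustain such an uphill flow.

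### D. The role of dephasing

Background decay and pure dephasing add further real jump operators [6,7], which change $j$ by at most one and $k$ by at most two. We define the chains as before and count every emitter jump toward the order $r$. The error is then at most $C\beta\lambda^r$, where $C$ and $\lambda$ may now depend on $N$ and on the dissipation rates (Appendix C).

### E. Computational cost

**Theorem 3.** *For $0<\eta<1/2$, the exact stationary values of $\langle n\rangle$ and $g^{(2)}(0)$ can be computed deterministically to relative accuracy $\eta$ in at most $C\ln^7(1/\eta)$ arithmetic operations, independently of $N$.*

The algorithm sums the first $O(\ln(1/\eta))$ terms of the series (B2). For a single order-zero chain, the price relative to the Dicke LMC is that each node connects to all dressed states of the adjacent blocks.

## V. Conclusion

We have found three main results. First, Markov chains with nonnegative rates reproduce all of the superradiant bunching, with an error that decays exponentially in the order. The coherence identified in Ref. [1] is needed, but it can be carried by the nodes. Second, the weak-pump bunching has a closed form, and the 80% of the Dicke LMC results from its equal emission and absorption rates. Third, at bounded total pump, neither the error bound nor the cost of the exact solution depends on the emitter number.

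The constants are not explicit, so the theorems do not certify a given number of digits at a given parameter point. We have not tested the chains numerically. The results concern stationary equal-time statistics. Delayed correlations, and the limit $N\to\infty$ at fixed pump per emitter, remain open.

## Appendix A: Lifetime of a block

Let $X=\mathcal R\sigma$, $P_n=X_{nn}$, and $\tau=\operatorname{Tr}X$. We use only that $\Lambda$ is diagonal with $n\le\Lambda\le n+K$. In particular, $\sum_nnP_n\le1$.

**Lemma 1.** *(a) For each $k\ge1$ there is $b_k>0$, depending only on $k$ and $K$, such that $\tau\le1/b_k$ and $P_k\ge b_k/(k+K)$. (b) As $k\to\infty$, $\tau\to0$ uniformly in $j$, $\sigma$, and the parameters.*

Together these give a uniform bound $\tau\le\tau_*$ for all $k\ge1$.

*Proof of (a).* By linearity we may take $\sigma$ pure, with no-jump wave function $\psi(t)$. Put $\Omega=g\sqrt{2j+1}$. By Eq. (2), $c_n/\Omega\in[(k+1)^{-1/2},k]$. Also $0\le\Lambda/\Omega\le2\sqrt K(k+K)$. Hence $(H-i\Lambda/2)/\Omega$ lies in a compact set of tridiagonal matrices with nonzero off-diagonal entries and dimension at most $k+1$.

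For such a matrix, a solution whose last component $\psi_k$ vanishes on an interval is zero, by recursion down the tridiagonal equations. Compactness therefore gives $\int|\psi_k|^2dt\ge b_k\int\|\psi\|^2dt$ on every interval of length $1/\Omega$. Summing over intervals yields $P_k\ge b_k\tau$.

The norm loss $\int\langle\psi|\Lambda|\psi\rangle dt$ is at most 1, so $P_k\le1$ and $\tau\le1/b_k$. This also shows that $\mathcal R$ exists. Finally, $1=\operatorname{Tr}\Lambda X\le(k+K)\tau$ gives the bound on $P_k$.

*Proof of (b).* Fix $M\ge2$ and let $k\ge4M^2$. If the block contains only $n\ge M$, then $\tau\le1/M$. Otherwise take $M\le q\le M^2$ and set

$$A=i\sum_{n\le q}c_n\big(|n\rangle\langle n+1|-|n+1\rangle\langle n|\big).$$

Direct multiplication gives

$$
i[H,A]=2\sum_{n\le q}c_n^2\big(|n\rangle\langle n|-|n{+}1\rangle\langle n{+}1|\big)+c_qc_{q+1}\big(|q\rangle\langle q{+}2|+{\rm h.c.}\big).
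$$

Taking the trace of Eq. (4) with $A$, we obtain

$$
2\sum_{n\le q}(c_n^2-c_{n-1}^2)P_n=2c_q^2P_{q+1}-2c_qc_{q+1}\operatorname{Re}X_{q,q+2}+\tfrac12\operatorname{Tr}X\{\Lambda,A\}-\operatorname{Tr}A\sigma. \tag{A1}
$$

Equation (2) vanishes one step below the lowest $n$, so there is no lower boundary term.

Write $l=2j-k+1$, $u=n+1$, and $v=l+n$, so that $u,v\ge1$. For $n\le q\le k/4$,

$$
\frac{c_n^2-c_{n-1}^2}{g^2}=(u+v-1)(k-n+1)-uv\ge(u+v-1)(k-2n)\ge\frac k2\max(l,1).
$$

On the other hand, $c_q^2\le g^2k(q+1)^2\max(l,1)$. The left side of Eq. (A1) is thus at least $c_q^2(q+1)^{-2}\sum_{n\le q}P_n$.

On the right side we use $c_{q+1}\le2c_q$, $\|A\|\le2c_q$, and $2|X_{q,q+2}|\le P_q+P_{q+2}$. With $\bar P_q=P_q+P_{q+1}+P_{q+2}$, this gives

$$
\sum_{n\le q}P_n\le2(q+1)^2\left[\bar P_q+\frac{1+(q+1+K)\tau}{c_q}\right]. \tag{A2}
$$

Now $\sum_{q\ge1}(q+1)\bar P_q\le3\sum_nnP_n\le3$. Hence some $q\in[M,M^2]$ has $(q+1)^2\bar P_q\le3/\Sigma_M$, where $\Sigma_M=\sum_{q=M}^{M^2}1/(q+1)$.

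We also have $\sum_{n>q}P_n\le1/M$, and $c_q\ge g\sqrt{3k/4}$ diverges uniformly as $k\to\infty$. Equation (A2) therefore gives $\limsup_k\sup\tau\le1/M+6/\Sigma_M$. This tends to zero as $M\to\infty$. ∎

## Appendix B: Return to the lowest dark state

Consider any sequence of blocks and states $\sigma_t$ in which, given the past, the next jump is $\ell$ with probability $\operatorname{Tr}\mathcal J_\ell\mathcal R\sigma_t$. This includes all our chains, and also $r=\infty$, where nothing is measured. Let $t_o$ be the first step $t\ge1$ at which the sequence is in $o$.

**Lemma 2.** *For fixed $w\ge2$ and $V=2^jw^k$,*

$$
\mathbb E[V_t;\,t<t_o]\le C\lambda^tV_0, \tag{B1}
$$

*where the constants depend only on $K$ and $w$.*

*Proof.* A loss or a pump jump "$-$" at least halves $V$. The jumps "$0$" and "$+$" multiply it by at most $2w^2$.

A pump jump has probability at most $\varepsilon\tau$. By Lemma 1(b), this is below $1/8w^2$ for $k$ above some $k_0\ge1$.

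For $k\le k_0\le j$, the total pump rate is at least $\gamma_PS$, while Eq. (3) gives $\Gamma_0+\Gamma_+\le3\gamma_PS(k_0+2)^2/j$. The jumps "$0$" and "$+$" therefore have total probability below $1/8w^2$ for $j$ above some $j_0$. Denoting the next step by a prime, we conclude that $\mathbb EV'\le\frac34V$ outside the set $Q=\{j\le j_0,\ k\le k_0\}$.

On $Q\setminus\{o\}$, the distance $d=k+j-j_{\min}$ drops by one, within $Q$, with probability at least some $p>0$. For $k\ge1$ this happens by a loss, by Lemma 1(a). For $k=0$ it happens by the jump "$-$", which has probability at least $(2j-1)/(2j+1)\ge1/3$. The function $\phi=(p/2)^d\,\mathbf 1_Q$ thus obeys $\mathbb E\phi'\ge2\phi$ away from $o$.

Set $\tilde V=V+A_0(1-\phi)$, with $A_0$ so large that $A_0\phi\ge(2w^2+1)V$ on $Q$. Then $\mathbb E\tilde V'\le\tilde V-V/4$ away from $o$, and $V\le\tilde V\le(1+A_0)V$. Hence $\mathbb E\tilde V'\le\lambda\tilde V$ with $\lambda=1-1/[4(1+A_0)]$. Iteration proves Eq. (B1). A first step out of $o$ costs only a factor $2w^2$. ∎

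*Cycles.* Stationary averages are ratios of means over a cycle from $o$ to $o$. Let $\mathcal T=\sum_\ell\mathcal J_\ell\mathcal R$, and let $\Pi$ delete the block $o$. The exact steady state is

$$
\rho\propto\mathcal R\sum_{t\ge0}(\Pi\mathcal T)^t|o\rangle\langle o|. \tag{B2}
$$

It is the only one in our sector with finite $\langle n\rangle$. Indeed, the flux $f=\sum_\ell\mathcal J_\ell\rho$ of any such state obeys $f=\mathcal Tf$, and Lemma 2 implies $(\Pi\mathcal T)^tf\to0$.

A step lasts between $1/\varepsilon$ and $2/\varepsilon$ on average in a dark block, and at most $\tau_*$ elsewhere. The mean duration of a cycle therefore lies between $1/\varepsilon$ and $C/\varepsilon$.

Let $O$ be a real function of $n$ with $|O|\le n^2$. One step contributes $|\operatorname{Tr}OX|\le k$, so a cycle contributes at most $C$. The first jump from $o$ is "$+$" with probability at least $1/6$, and the following step has $P_2\ge c$ by Lemma 1(a). For every $r\le\infty$ we thus have

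$$
|\langle O\rangle|\le C\varepsilon,\qquad\langle n\rangle\ge c\varepsilon,\qquad\langle n(n-1)\rangle\ge c\varepsilon . \tag{B3}
$$

*Proof of Theorem 3.* By Lemma 2 and these bounds, stopping Eq. (B2) at $t=M$ causes a relative error of at most $C\lambda^M$. The retained terms involve $O(M^2)$ blocks of dimension $O(M)$. In each block, Eq. (4) has $O(M^2)$ unknowns and bandwidth $O(M)$, so elimination takes $O(M^4)$ operations. The $M$ steps cost $O(M^7)$ in total, and $M=O(\ln(1/\eta))$ suffices. ∎

## Appendix C: Error of the chains

### 1. An exact error formula

Let $\bar O$ be the exact stationary mean of $O$, and define

$$U=\sum_{t\ge0}(\mathcal T^\dagger\Pi)^t\,\mathcal R^\dagger(O-\bar O).$$

This is the mean time integral of $O-\bar O$ up to the next arrival at $o$. It vanishes on $o$, by the definition of $\bar O$. Hence $U=\mathcal R^\dagger(O-\bar O)+\mathcal T^\dagger U$, which is equivalent to the first of the relations

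$$
\mathcal L^\dagger U=-(O-\bar O),\qquad\|U_{j,k}\|\le C\,2^{j+k}. \tag{C1}
$$

The bound follows from Lemma 2 with $w=2$, because one step contributes at most $k+|\bar O|\tau\le k+C$.

Let $\Delta$ delete the off-diagonal elements in the dressed basis, and put $f_x=p_x/\tau_x$. Equation (4) gives $\mathcal L\rho_r=\sum_xf_x(\sum_\ell Y_{x\ell}-\sigma_x)$. By stationarity of the chain, $\sum_xf_x\sigma_x$ equals $\sum_{x,\ell}f_xY_{x\ell}$ with $\Delta$ applied to the measured terms. Therefore

$$
\operatorname{Tr}O\rho_r-\bar O=-\operatorname{Tr}U\mathcal L\rho_r=-\sum_{\text{measured }(x,\ell)}f_x\operatorname{Tr}\big[U(1-\Delta)Y_{x\ell}\big]. \tag{C2}
$$

Jumps into dark blocks contribute zero. All sums converge absolutely by Lemma 2.

### 2. Spacing of the dressed levels

Consider a block with $s=\min(k,2j)\ge1$ links. The corner element of $(z-H)^{-1}$ is $\prod_nc_n/\det(z-H)$. Its residue at $E_\alpha$ is a product of two components of a unit vector, so

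$$\prod_{\alpha'\ne\alpha}|E_\alpha-E_{\alpha'}|\ge\prod_nc_n .$$

Each of the three factors in Eq. (2) runs over $s$ consecutive positive integers. If the largest is $m_i$, their product is $s!\binom{m_i}{s}\ge(m_i/e)^s$. With $\bar c=g\sqrt{m_1m_2m_3}\ge g$, we get $\prod_nc_n\ge(\bar c\,e^{-3/2})^s$ and $\|H\|\le2\bar c$.

Every level spacing is thus at least $(\bar c\,e^{-3/2})^s/(4\bar c)^{s-1}\ge g\,18^{-k}$. In the Hilbert–Schmidt norm it follows that

$$
\|(1-\Delta)Z\|\le g^{-1}18^k\,\|[H,Z]\|. \tag{C3}
$$

Passing to the operator or trace norm costs only a power of $k+1$.

### 3. The error of one measurement

Write each Hermitian matrix as $Z=Z_R+iZ_I$, with $Z_R$ real symmetric and $Z_I$ real antisymmetric. The dressed states are real, so $\Delta Z_I=0$. The dissipative part $\mathcal L_D$ of Eq. (1) is real as well. Equation (C1) therefore splits into

$$[H,U_I]=\mathcal L_D^\dagger U_R+O-\bar O,\qquad[H,U_R]=-\mathcal L_D^\dagger U_I .$$

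The map $\mathcal L_D^\dagger$ couples only adjacent blocks, with norm at most $C(k+1)$. Applying Eq. (C3) twice gives, up to powers of $k+1$,

$$\|U_I\|\le Cg^{-1}2^j36^k,\qquad\|(1-\Delta)U_R\|\le Cg^{-2}2^j648^k .$$

For $X=\mathcal R\sigma_x$ with $k\ge1$, Eq. (4) and Lemma 1 give $\|[H,X]\|_1\le C(k+1)$. Hence $\|X_I\|_1\le Cg^{-1}18^k$, again up to a power of $k+1$.

The jumps are real, so $Y_R=\mathcal J_\ell X_R$ and $Y_I=\mathcal J_\ell X_I$. A loss has norm at most $k$, and a pump jump has norm at most $\varepsilon$. Furthermore,

$$\operatorname{Tr}U(1-\Delta)Y=\operatorname{Tr}Y_R(1-\Delta)U_R-\operatorname{Tr}U_IY_I .$$

We now fix $w=1000$, which absorbs all powers of $k+1$. For a node with $k\ge1$, the trace in Eq. (C2) is then at most $C\beta V$ for a loss and $C\beta\varepsilon V$ for a pump jump. For a dark node it is at most $C\beta V$, since $Y$ is real with trace at most 1.

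### 4. The frequency of measurements

The flux $f_x$ is at most $\varepsilon$ times the mean number of visits to $x$ per cycle. For $r=0$, Eq. (C2) and Lemma 2 thus bound the error by $C\beta\varepsilon$.

For $r\ge1$, let $\nu_t$ count the pump events since the last dark state, with $\nu_t=0$ in dark blocks. Measurements follow either a jump from a node with $\nu_t>r$ or a pump jump from a node with $\nu_t=r$. Hence

$$
|\operatorname{Tr}O\rho_r-\bar O|\le C\beta\varepsilon\;\mathbb E\sum_{t<t_o}V_t\big(\mathbf 1_{\nu_t>r}+\varepsilon\mathbf 1_{\nu_t=r}\big). \tag{C4}
$$

Since $\nu_t\le t$, Lemma 2 bounds the expectation by $C\lambda^r$.

For small $\varepsilon$ there is a better bound. Suppose that $z=1/(8w^2\tau_*\varepsilon)\ge1$. While $k\ge1$, one step multiplies the mean of $Vz^\nu\mathbf 1_{k\ge1}$ by at most $1/w+2w^2z\varepsilon\tau_*\le3/4$. During one excursion from a dark state, the mean of $\sum_tV_tz^{\nu_t-1}$ is therefore at most $8w^2$ times the value of $V$ at that dark state.

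We sum over the dark states visited in a cycle, using Lemma 2. The expectation in Eq. (C4) is then at most $C(z^{-r}+\varepsilon z^{1-r})\le Cz^{-r}$.

In all cases the error is at most $C\beta\varepsilon\theta^r$, with $\theta=\min(\lambda,1/z)$. Taking $O=n$ and $O=n(n-1)$ and using Eq. (B3) proves Eq. (8). Taking indicator functions of sets of positive photon numbers gives the total variation bound. This proves Theorem 1. ∎

### 5. Dephasing and background decay

With these processes, $\Lambda-n$ is still diagonal and bounded, so Lemma 1 holds. Emitter jumps still multiply $V$ by at most $2w^2$. At fixed $N$ we may take $j_0=S$ in Lemma 2, so the drift in $j$ is not needed. The pump jumps "$-$" and "$+$" used in Appendix B keep positive probabilities that do not depend on $g$. Appendices C 1–C 3 and the bound $C\lambda^r$ in Appendix C 4 then apply unchanged, which proves the statement of Sec. IV D.

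## Appendix D: The weak-pump limit

### 1. The walk over dark states

For a dark state ($h=0$), Eq. (3) gives

$$\Gamma_+(j)=\frac{\gamma_P(S-j)}{(j+1)(2j+1)},\qquad\Gamma_-(j+1)=\frac{\gamma_P(S+j+2)(2j+1)}{2j+3}.$$

The weights (9) satisfy $\pi_j\Gamma_+(j)=\pi_{j+1}\Gamma_-(j+1)$. In particular $\pi_{j+1}/\pi_j\le3/[(j+1)(2j+1)]$. Thus $\langle2^j\rangle_\pi\le C$ and $\pi_{j_{\min}}\ge c$.

Let $\rho_{\rm d}$ be the mixture of dark states with weights $\pi_j$. Let $\rho'$ be the time integral, over the blocks with $k\ge1$, of the state that the pump creates from $\rho_{\rm d}$ and that then evolves with the pump switched off. This evolution conserves $j$. The balance relation therefore gives

$$\mathcal L(\rho_{\rm d}+\rho')=\mathcal L_P\rho',$$

where $\mathcal L_P$ is the pump dissipator, whose norm is at most $2\varepsilon$.

The operator $\rho'$ is supported on $k=1,2$. By Lemma 1, its trace in the ladder $j$ is at most $C\varepsilon(\pi_j+\pi_{j-1})$. Equation (C1) then yields

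$$\big|\operatorname{Tr}(O-\bar O)(\rho_{\rm d}+\rho')\big|=|\operatorname{Tr}U\mathcal L_P\rho'|\le C\varepsilon^2 .$$

Together with Eq. (B3), this shows that $\bar O=\operatorname{Tr}O\rho'+O(\varepsilon^2)$.

Every excitation leaves as one photon. Using the balance relation once more, we find

$$
\operatorname{Tr}n\rho'=\langle\Gamma_0+2\Gamma_+\rangle_\pi=\gamma_P(S+\langle j\rangle_\pi),\qquad\operatorname{Tr}n(n-1)\rho'=\langle\Gamma_+T_{j+1}\rangle_\pi. \tag{D1}
$$

Here $T_J=2P_2$ for the block $(J,2)$, entered at $n=0$ with the pump off.

### 2. The emission of one pair

In this block, $c_0^2=2(2J-1)g^2$ and $c_1^2=4Jg^2$. Writing $\psi=(y_0,-iy_1,-y_2)$, we have

$$\dot y_0=-c_0y_1,\qquad\dot y_1=c_0y_0-c_1y_2-\tfrac12y_1,\qquad\dot y_2=c_1y_1-y_2,$$

with $y(0)=(1,0,0)$. Let $I_{uv}=\int_0^\infty y_uy_v\,dt$. Integrating the derivatives of $y_0^2$, $y_2^2$, $y_1^2$, and $y_0y_2$ gives

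$$c_0I_{01}=\tfrac12,\qquad c_1I_{12}=P_2,\qquad P_1=1-2P_2,\qquad I_{02}=c_1I_{01}-c_0I_{12}.$$

The derivative of $y_1y_2$ gives $c_0I_{02}+c_1(P_1-P_2)=\frac32I_{12}$. Solving these equations, we obtain

$$
T_J=2P_2=\frac{6c_1^2}{2c_0^2+6c_1^2+3}=\frac{6J}{8J-1+3\beta}.
$$

Both quantities in Eq. (D1) lie between $c\varepsilon$ and $C\varepsilon$. Hence $g^{(2)}(0)=G\,[1+O(\varepsilon)]$ with $G\le C/\varepsilon$, which proves Theorem 2. ∎

### 3. Reciprocal chains

Let all radiative rates be at least $W_{\min}$. The balance at $n=0$ gives $P_0\le P_1+1/W_{\min}$, so $\tau\le2+1/W_{\min}$ for $k\ge1$. For small $\varepsilon$, the next jump out of every such block is then a loss with probability $1-O(\varepsilon)$. At fixed $N$, this replaces Lemma 1 in the proofs of Lemma 2 and Eq. (C1), and Appendix D 1 carries over.

In the block $(J,2)$, the balance equations are $P_1+2P_2=1$ and $W_J(P_1-P_2)=2P_2$. They give Eq. (12). For the Dicke LMC, $W_J\to4c_1^2=4J/\beta$ as $\gamma_P\to0$.
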